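\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathbf e}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title[On the vertex algebras $\U^{(n)}$]{On the vertex algebras $\U^{(n)}$, their associated varieties and modular differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite simple current extension $\U^{(n)}$ of $V_{-1}(\mathfrak{sl}(n))$, $n\ge3$, introduced by Adamovi\'c and Milas. We prove that its associated variety is the closure of the minimal nilpotent orbit, so that $\U^{(n)}$ is quasi-lisse, as they conjectured. For every $n$ we construct a monic MLDE of order $2\lfloor n/2\rfloor+2$ for the (super)characters of the ordinary modules. We determine its exponents and monodromy and show that its order is optimal. For the vacuum alone, the least order of an MLDE is $2\prod_{p^e\|n}(\lfloor p^e/2\rfloor+1)$. We also prove the conjectured second order MLDE for the character of $\mathfrak{psl}(n|n)_1$. Finally, we prove the conjecture of Arakawa, Ferrari and M\"oller that the characters of all boundary hypertoric vertex superalgebras are quasi-modular, with sharp bounds on weight and depth.
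\end{abstract}

\maketitle

\section{Introduction}

An infinite simple current extension can have much better finiteness properties than the vertex algebra it extends. One such property is quasi-lisseness \cite{AK}, which forces the characters of ordinary modules to satisfy a modular linear differential equation (MLDE). The general theory does not give the order of this equation.

Let $n\ge3$, and let $V_s$, $s\in\Z$, be the irreducible ordinary $V_{-1}(\mathfrak{sl}(n))$--modules \cite{AP}. Adamovi\'c and Milas \cite{AM} constructed the vertex (super)algebra $\U=\U^{(n)}=\bigoplus_sV_{ns}$ and showed that its irreducible ordinary modules are $\U_k=\bigoplus_{s\equiv k\,(n)}V_s$. They proved that the (super)character of $\U$ is quasi-modular of weight one, and found an MLDE of order five for $n=3$. They conjectured that $\U$ is quasi-lisse, that its (super)character comes from an MLDE for every $n$, and that the character of $\mathfrak{psl}(n|n)_1$ satisfies an explicit second order equation. They checked the last conjecture for $n\le4$. Their conjecture on $\mathfrak{osp}(n+8|n)$ has since been proved in \cite{ADS}.

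For odd $n$, Milas \cite{Mi} later expressed the supercharacter of $\U$ through Eisenstein series. The algebra $\mathfrak{psl}(n|n)_1$, which contains $\U$ as a coset, is now known to be quasi-lisse \cite{BF,FS}. So are the more general boundary hypertoric vertex superalgebras $V(\Delta)$ \cite{AFM}.

We now describe our results. Quasi-lisseness does not pass formally to cosets, so we begin by treating $\U$ directly.

\begin{theorem}\label{T1}
The associated variety of $\U^{(n)}$ is the closure $\overline{\mathbb O}_{\min}$ of the minimal nilpotent orbit of $\mathfrak{sl}(n)$. In particular, $\U^{(n)}$ is quasi-lisse.
\end{theorem}

Next we turn to characters. Put $D=q\frac{d}{dq}$, $\theta_w=D-\frac w{12}E_2$ and $\theta^j=\theta_{2j-2}\circ\cdots\circ\theta_0$. An \emph{MLDE of order $r$} is an equation $\sum_{j=0}^ra_j\theta^jy=0$, where $a_r\neq0$ and, for some $\ell$, each $a_j$ is a holomorphic modular form of weight $\ell+2(r-j)$. The group is $SL_2(\Z)$ unless we say otherwise. The equation is \emph{monic} if $a_r=1$. Throughout,
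$$m=\lfloor n/2\rfloor,\qquad \chi_k=\sum_{s\equiv k\,(n)}(-1)^s\ch[V_s],\qquad \lambda_k^\pm=\frac{n+1}{24}+\frac{k(k\pm n)}{2n}.$$
Up to sign, $\chi_k$ is the character of $\U_k$ for $n$ even and its supercharacter for $n$ odd.

\begin{theorem}\label{T2}
\begin{enumerate}
\item The $\chi_k$ satisfy a unique monic MLDE of order $2m+2$, and no common MLDE of lower order. Its indicial roots are $\lambda_k^\pm$, $0\le k\le m$. Up to a character, its monodromy is the tensor product of $\C^2$ with the even part of a Weil representation on $\C[\Z/n]$.
\item For $n$ odd, the characters $\ch[\U_k]$, $0\le k\le m$, form a fundamental system of a monic MLDE of order $m+1$ on $\Gamma_0(2)$.
\end{enumerate}
\end{theorem}

The equation in (1) is given explicitly in Proposition \ref{explicit}. For $n=3$ it has order four, and the equation of \cite{AM} is its Serre derivative. The vacuum alone may satisfy a smaller equation, whose order depends on the factorization of $n$.

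\begin{theorem}\label{T3}
The least order of an MLDE satisfied by $\chi_0$ is
$$d(n)=2\prod_{p^e\|n}\bigl(\lfloor p^e/2\rfloor+1\bigr).$$
For every coprime factorization $n=ab$, the function $\chi_0$ satisfies a monic MLDE of order $2(\lfloor a/2\rfloor+1)(\lfloor b/2\rfloor+1)$. In particular, the equation of order $d(n)$ is monic if at most two of the factors $p^e\|n$ exceed $2$.
\end{theorem}

For the remaining $n$, the first of which is $60$, we do not determine the least order of a \emph{monic} equation for $\chi_0$ alone; see Remark \ref{sixty}.

Let $\vartheta_2,\vartheta_3,\vartheta_4$ be the Jacobi theta constants, with $\vartheta_3=\sum_jq^{j^2/2}$, and let $\mathsf P_\nu$ be the Legendre function.

\begin{theorem}\label{T4}
For every $n\ge2$, the character $y$ of $\mathfrak{psl}(n|n)_1$ is given on the imaginary axis by
$$y=\frac{\eta^2}{\vartheta_3\vartheta_4}\,\mathsf P_{\frac{n-1}2}\left(\frac{\vartheta_3^4+\vartheta_4^4}{2\vartheta_3^2\vartheta_4^2}\right).$$
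With $E_{4,2}=1-240\sum_{j\ge1}\frac{j^3q^j}{1+q^j}$, it satisfies the equation conjectured in \cite{AM}:
$$D^2y-\frac16E_2Dy+\left(-\frac{6n^2-5}{720}E_4+\frac{n^2}{120}E_{4,2}\right)y=0.$$
\end{theorem}

We finish with quasi-modularity in arbitrary rank. Let $\Delta$ be an integer $M\times N$ matrix of rank $M$ which is unimodular, that is, all its maximal minors lie in $\{0,\pm1\}$. Grade the ring $\mathcal Q=\Q[\vartheta_3^2,\vartheta_4^4,E_2]$ by weight, and call the degree in $E_2$ the depth.

\begin{theorem}\label{T5}
The character of $V(\Delta)$ has the form
$$\ch[V(\Delta)]=\frac{\eta(2\tau)^{2N}}{\eta(\tau)^{4N-2M}}\sum_{w=0}^MG_w,$$
where $G_w\in\mathcal Q$ has weight $N-M+w$ and depth at most $w$. Hence it is a sum of quasi-modular forms of weights $0,\dots,M$ on $\Gamma(2)$, with characters.
\end{theorem}

This proves \cite[Conjecture 7.16]{AFM}. In \cite{AFM} it was verified for $\mathfrak{psl}(N|N)_1$ with $N\le5$, and for the Kleinian singularities $A_{N-1}$ with $N$ even.

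\section{The vertex algebra $\U^{(n)}$ and its associated variety}

\subsection{Realization}
We recall what we need from \cite{AP} and \cite[Sections 2, 3]{AM}. Let $\g=\mathfrak{sl}(n)$, and let $W$ be the Weyl vertex algebra with generators $a_j^\pm$, $1\le j\le n$, of weight $\frac12$. The vectors $e_{jk}=-:\!a_j^+a_k^-\!:$ generate $V_0\otimes M_c(1)$. Here $V_0=V_{-1}(\g)$, and $c=\pm\sum_j:\!a_j^+a_j^-\!:$ is a Heisenberg vector of level $-n$. The charge $s$ subspace of $W$ is the tensor product of $V_s$ with a Fock module of lowest weight $-s^2/2n$. The lowest weight of $V_s$ is $|s|(|s|+n)/2n$.

Both $W$ and $\U$ are subalgebras of $\mathcal A(n)\otimes V_L$. Here $\mathcal A(n)$ is the symplectic fermion algebra, $L=\bigoplus_j\Z\varphi_j$ with $\langle\varphi_j,\varphi_k\rangle=-\delta_{jk}$, and $c=-\sum_j\varphi_j$. For $r\ge0$ the vector $X_j^{\pm r}=a_j^\pm(-\frac12)^r\mathbf 1$ has the form $\mathcal G_j^{\pm r}\otimes e^{\pm r\varphi_j}$ with $\mathcal G_j^{\pm r}\in\mathcal A(n)$. For $s\ge0$, the highest weight vectors of $V_{\pm ns}\subset\U$ are
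$$v^{(ns)}=\mathcal G_1^{ns}\otimes e^{s(n\varphi_1+c)},\qquad v^{(-ns)}=\mathcal G_n^{-ns}\otimes e^{-s(n\varphi_n+c)}.$$
We have $\langle\varphi_j,c\rangle=1$ and $\langle c,c\rangle=-n$. Comparing with the products of the $X_j^{\pm r}$, the formula for lattice vertex operators gives, up to nonzero scalars,
\begin{align}
Y(v^{(\pm n)},z)v^{(\pm ns)}&=z^{ns}\bigl(v^{(\pm n(s+1))}+O(z)\bigr),\label{ope1}\\
Y(v^{(n)},z)v^{(-n)}&=z^{-n}\exp\Bigl(\sum_{k\ge1}\frac{c(-k)}kz^k\Bigr)Y(X_1^n,z)X_n^{-n}.\label{ope2}
\end{align}

For a vertex superalgebra $V$, put $R_V=V/C_2(V)$. The associated variety $X_V$ is the spectrum of $R_V$ modulo its nilradical. One calls $V$ quasi-lisse if $R_V$ is finitely generated and $X_V$ has finitely many symplectic leaves. We view $X_{V_0}\subset\g^*$ as a closed, conjugation invariant set of traceless matrices $\mu=(\mu_{jk})$.

\subsection{The variety of $V_0$}
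For $n\ge4$ the next lemma follows from \cite{ArM}. We give a short proof for all $n\ge3$.

\begin{lemma}\label{sheet}
A semisimple element of $X_{V_0}$ has an eigenvalue of multiplicity at least $n-1$. A nilpotent element of $X_{V_0}$ has rank at most one.
\end{lemma}

\begin{proof}
Let $n\ge4$. In $W$ we have $e_{12}(-1)e_{34}=e_{14}(-1)e_{32}$, so $\mu_{12}\mu_{34}=\mu_{14}\mu_{32}$ on $X_{V_0}$. A semisimple matrix violating the assertion has two disjoint pairs of unequal eigenvalues. It is therefore conjugate to a matrix with $\mu_{12}=\mu_{34}=1$ and $\mu_{14}=0$. The orbit closure of a nilpotent matrix of rank at least two also contains such a matrix. Both cases are impossible.

Let $n=3$, and let $\epsilon$ be the first basis row vector. The cubic
$$\det(\epsilon,\epsilon\mu,\epsilon\mu^2)=\mu_{12}^2\mu_{23}-\mu_{13}^2\mu_{32}+\mu_{12}\mu_{13}(\mu_{33}-\mu_{22})$$
is a highest weight vector of weight $(2,-1,-1)$ in $S^3(\g)$. By symmetrization it lifts to a vector of $V_0$ of conformal weight $3$, killed by the raising operators of $\g$. In the charge $0$, weight $3$ subspace of $W$, this highest weight occurs only once, namely in $S^2\C^3\otimes\Lambda^2(\C^3)^*$. The corresponding vector is $e_{12}(-2)e_{13}-e_{13}(-2)e_{12}$, which lies in $C_2(V_0)$. So the cubic vanishes on $X_{V_0}$. Hence no element of $X_{V_0}$ has a cyclic vector, and both assertions follow.
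\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The image of $V_{ns}$ in $R_\U$ is generated over $S(\g)$ by its top component. By \eqref{ope1} and the $\g$--stability of $C_2(\U)$, this image is zero for $|s|\ge2$. Thus $R_\U$ is finitely generated, and the images of $V_n$ and $V_{-n}$ each have square zero. It follows that $X_\U$ is a closed invariant Poisson subvariety of $X_{V_0}$. It also follows that $p=v^{(n)}_{(-1)}v^{(-n)}\in V_0$ vanishes on $X_\U$.

We have $R_W=\C[x_1,\dots,x_n,y_1,\dots,y_n]$. The inclusion $V_0\subset W$ induces the equivariant map
$$\C^{2n}\to X_{V_0},\qquad \mu(x,y)=-xy^T+\tfrac1n(x\cdot y)I.$$
Modulo $C_2(W)$, the right-hand side of \eqref{ope2} is $z^{-n}e^{\pm z\,x\cdot y}x_1^ny_n^n$. Therefore $p(\mu(x,y))$ is a nonzero multiple of $(x\cdot y)^nx_1^ny_n^n$.

Suppose that $X_\U$ contains a nonzero semisimple element. By Lemma \ref{sheet} it equals $\mu(x,y)$ with $x\cdot y\ne0$. After conjugating we may assume that $x_1y_n\neq0$. Then $p$ does not vanish at this point, a contradiction. Since $X_\U$ is closed and invariant, it contains the semisimple parts of its elements. So it consists of nilpotent elements, and Lemma \ref{sheet} gives $X_\U\subset\overline{\mathbb O}_{\min}$.

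It remains to exclude $X_\U=\{0\}$. An eigenvector of $(e_{11}-e_{nn})(0)$ with eigenvalue $\nu$ has conformal weight at least $|\nu|/2$. This holds in $W$, hence in every $V_s$. In $C_2(\U)$ the bound becomes $|\nu|/2+1$. The nonzero vector $e_{1n}(-1)^k\mathbf 1$ has weight $k$ and $|\nu|=2k$, so it does not lie in $C_2(\U)$. Thus $e_{1n}$ is not nilpotent in $R_\U$. \qed

\section{Characters of $\U$--modules as periods}

\subsection{Elliptic functions}
Put $\e(x)=e^{2\pi\ii x}$ and $\zeta=e^u$, and let a prime denote $\partial_u$. Elliptic functions are taken with respect to the lattice $2\pi\ii(\Z+\Z\tau)$. Let
$$\vartheta(u)=\sum_{s\in\Z}(-1)^sq^{(s+1/2)^2/2}\zeta^{s+1/2},\qquad Z=\vartheta'/\vartheta.$$
Then $Z(u+2\pi\ii)=Z(u)$ and $Z(u+2\pi\ii\tau)=Z(u)-1$. Moreover $Z'=\frac1{12}E_2-\wp$, where
$$(\wp')^2=R(\wp),\qquad R(x)=4x^3-\tfrac1{12}E_4x+\tfrac1{216}E_6.$$
For $k\in\Z/n$ define
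$$\Theta_k=\sum_{s\equiv k\,(n)}(-1)^sq^{(s+n/2)^2/2n}\zeta^{-s-n/2},\qquad \phi_k=(-1)^n\eta^{n+1}\frac{\Theta_k}{\vartheta^n}.$$
The function $\phi_k$ is elliptic. Its only pole modulo the lattice is at $0$, of order at most $n$, and $\phi_k(-u)=\phi_{-k}(u)$. The decomposition of $W$ gives
$$\ch[V_s]=\eta\,q^{\frac n{24}+\frac{s(s+n)}{2n}}\operatorname{Coeff}_{\zeta^s}\prod_{j\ge1}(1-\zeta q^{j-1})^{-n}(1-\zeta^{-1}q^j)^{-n}$$
for $|q|<|\zeta|<1$. By the triple product identity, $\chi_k=\CT\phi_k$, the constant term in this annulus. This is essentially the formula of \cite[Section 6]{AM}.

Since $\phi_k$ has no residues, both periods
$$\chi_k=\frac1{2\pi\ii}\int_{u_0}^{u_0+2\pi\ii}\phi_k\,du,\qquad \psi_k:=\frac1{2\pi\ii}\int_{u_0}^{u_0+2\pi\ii\tau}\phi_k\,du$$
are independent of $u_0$ and of the path. Clearly $\chi_{-k}=\chi_k$ and $\psi_{-k}=\psi_k$.

\subsection{Modular transformations}
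Let $Q(k)=k(k+n)/2n\in\Q/\Z$. This is a quadratic form on $\Z/n$ with bilinear form $kl/n$. Put $t_k=\e(\frac{n+1}{24}+Q(k))$.

\begin{proposition}\label{periods}
We have $\chi_k(\tau+1)=t_k\chi_k(\tau)$, $\psi_k(\tau+1)=t_k(\psi_k+\chi_k)(\tau)$, and
$$\chi_k(-1/\tau)=\frac{-\ii}{\sqrt n}\sum_{l\in\Z/n}\e\Bigl(-\frac{kl}n\Bigr)\psi_l(\tau),\qquad \psi_k(-1/\tau)=\frac{\ii}{\sqrt n}\sum_{l\in\Z/n}\e\Bigl(-\frac{kl}n\Bigr)\chi_l(\tau).$$
As $\tau\to\ii\infty$, the leading terms are nonzero multiples of $q^{\lambda_k^+}$ for $\chi_k$ $(0\le k\le m)$, of $q^{\lambda_k^-}$ for $\psi_k$ $(1\le k\le m)$, and of $\tau q^{\lambda_0^+}$ for $\psi_0$.
\end{proposition}

\begin{proof}
We have $\phi_k(u;\tau+1)=t_k\phi_k(u;\tau)$. Poisson summation gives
$$\phi_k(u/\tau;-1/\tau)=\frac{-\ii\tau}{\sqrt n}\sum_l\e(-kl/n)\phi_l(u;\tau).$$
Integrating yields the transformation laws. The leading term of $\chi_k$ comes from the top component of $V_k$, and of $V_{-k}$ as well if $k=n/2$.

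Write $\phi_k$ as a linear combination of $1,\wp,\wp',\wp'',\dots$, and let $\beta_k=\Res_{u=0}u\phi_k$ be the coefficient of $\wp$. The two periods of $\wp$ are $\frac1{12}E_2$ and $\frac\tau{12}E_2+\frac1{2\pi\ii}$. Hence
$$\psi_k=\tau\chi_k+\frac{\beta_k}{2\pi\ii}.$$
For $k=0$ we have $\beta_0=O(q^{\lambda_0^+})$. For $1\le k\le m$, the lowest term of $\phi_k$ in $q$ is $\pm q^{\lambda_k^-}\zeta^{n-k}/(\zeta-1)^n$. Now
$$\Res_{u=0}\frac{e^{au}}{(e^u-1)^n}=\binom{a-1}{n-1},$$
and this polynomial in $a$ has a simple zero at $a=n-k$. Differentiating in $a$ shows that the coefficient of $q^{\lambda_k^-}$ in $\beta_k$ is nonzero.
\end{proof}

On $[0,m]$ the numbers $\lambda_k^+$ increase and the numbers $\lambda_k^-$ decrease, starting from $\lambda_0^+=\lambda_0^-$. So the functions $\chi_k,\psi_k$, $0\le k\le m$, are linearly independent. Their span is the $SL_2(\Z)$--module
$$\mathcal S\cong\C[\Z/n]^{\rm even}\otimes\C^2.$$
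Let $T$ and $S$ be the standard generators of $SL_2(\Z)$. Up to scalars, they act on the first factor as multiplication by $\e(Q)$ and as the Fourier transform $\mathcal F$. This is the Weil representation of $(\Z/n,Q)$.

Some power $T^h$ acts trivially on the first factor. So does $ST^hS^{-1}$, and these two elements generate the algebra $\operatorname{End}(\C^2)$. Therefore:
\begin{equation}\label{sub}
\text{every submodule of $\mathcal S$ is $\mathcal E\otimes\C^2$, with $\mathcal E$ stable under $\e(Q)$ and $\mathcal F$.}
\end{equation}

\section{MLDE for the (super)characters of $\U$--modules}

\subsection{Wronskians}
The holomorphic solutions of an MLDE of order $r$ form an $SL_2(\Z)$--module of dimension at most $r$. This will give all our lower bounds. For upper bounds we use the Wronskian method (cf.\ \cite{Ma}).

Let $H$ be a group of units of $\Z/n$ which contains $-1$ and preserves $Q$. For an $H$--orbit $O$, let $k(O)$ and $K(O)$ be the least and the greatest element of $O\cap[0,m]$. The sums $\sum_{k\in O}\chi_k$ and $\sum_{k\in O}\psi_k$ have leading exponents $\lambda^+_{k(O)}$ and $\lambda^-_{K(O)}$. As $O$ varies, they form a basis $f_1,\dots,f_r$ of a submodule $\mathcal S_H\subset\mathcal S$. Put
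$$\Lambda=\sum_O\bigl(\lambda^+_{k(O)}+\lambda^-_{K(O)}\bigr).$$

\begin{lemma}\label{wronskian}
The space $\mathcal S_H$ is the solution space of an MLDE of order $r$. This equation can be taken monic if and only if $12\Lambda=r(r-1)$.
\end{lemma}

\begin{proof}
Let $\mathcal W_j$ be the minor of the matrix $(\theta^if_l)_{0\le i\le r,\,1\le l\le r}$ obtained by deleting row $j$. Then $\sum_j(-1)^j\mathcal W_j\theta^jy=0$ for all $y\in\mathcal S_H$. The function $\mathcal W_j$ has weight $r(r+1)-2j$ and character $\det\mathcal S_H$, and it is $O(|\tau|^rq^\Lambda)$ in a vertical strip. Moreover $\mathcal W_r\sim w_0q^\Lambda$, where $w_0$ is a nonzero multiple of a confluent Vandermonde determinant.

A character of $SL_2(\Z)$ is determined by its value on $T$, which here is $\e(\Lambda)$. So each $\mathcal W_j/\eta^{24\Lambda}$ is a holomorphic modular form with trivial character. The leading one, $\mathcal W_r/\eta^{24\Lambda}$, has weight $r(r-1)-12\Lambda$. If this weight is zero, the leading coefficient is a nonzero constant.

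Conversely, a monic equation of order $r$ has no term $\theta^{r-1}$, because there are no modular forms of weight $2$. Abel's formula then makes $\mathcal W_r$ a multiple of $\eta^{2r(r-1)}$.
\end{proof}

\begin{lemma}\label{sum}
Let $n=ab$ with $a,b$ coprime, and let $H$ consist of the units that are $\pm1$ modulo $a$ and $\pm1$ modulo $b$. Put $N_c=\lfloor c/2\rfloor+1$. Then $r=2N_aN_b$ and $12\Lambda=r(r-1)$.
\end{lemma}

\begin{proof}
We may assume that $b$ is odd. The orbits are $\{\pm ia\pm jb\}$ with $0\le i\le b/2$ and $0\le j\le a/2$, and $Q$ is constant on each of them. Put $x=i/b$, $y=j/a$ and $B(t)=t(1-t)$. Then $k(O)/n=|x-y|$, while $K(O)/n$ is $x+y$ or $1-x-y$. Hence
$$\lambda^+_{k(O)}+\lambda^-_{K(O)}=\frac{n+1}{12}+n(2x^2-x+2y^2-y)+\frac n2\bigl(B(|x-y|)+B(x+y)\bigr).$$
Let $A_c$ and $B_c$ be the sums of $2t^2-t$ and of $B(t)$ over $t=i/c$, $0\le i\le c/2$. Then
\begin{align*}
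A_c&=-\frac{c^2-1}{24c},& B_c&=\frac{c^2-1}{12c}&&(c\text{ odd}),\\
A_c&=-\frac{c^2-4}{24c},& B_c&=\frac{c^2-1}{12c}+\frac18&&(c\text{ even}).
\end{align*}
Every integer in $[0,m]$ occurs among the numbers $k(O),K(O)$. It occurs twice if $x$ or $y$ lies in $\{0,\frac12\}$, and once otherwise. Therefore
$$\Lambda=N_aN_b\frac{n+1}{12}+n(N_aA_b+N_bA_a)+\frac n2(B_n+B_a+B_b+C).$$
Here $C=0$ for $a$ odd. For $a$ even, the orbits with $y=\frac12$ and $x\ne0$ contribute
$$C=\sum_{1\le i<b/2}\Bigl(\frac14-\frac{i^2}{b^2}\Bigr)=\frac{b-1}8-\frac{b^2-1}{24b}.$$
Substituting, we get $48\Lambda=(n+a+b+1)(n+a+b-1)$ for $a$ odd, and $48\Lambda=(n+a+2b+2)(n+a+2b)$ for $a$ even. In both cases this equals $2r(2r-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Apply Lemmas \ref{wronskian} and \ref{sum} with $a=n$ and $b=1$, so that $\mathcal S_H=\mathcal S$. This gives the monic equation, and Proposition \ref{periods} gives its roots and monodromy. By \eqref{sub}, the $\chi_k$ generate $\mathcal S$. So no equation of lower order annihilates them all. Uniqueness follows by subtracting two monic equations.
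\end{proof}

\subsection{The vacuum}
Write $\Z/n=\bigoplus_p\Z/p^e$. This decomposition is orthogonal. On $\Z/p^e$ the form $Q$ is $\gamma x^2/p^e$ for $p$ odd and $\gamma x^2/2^{e+1}$ for $p=2$, with $\gamma$ prime to $p$. The next lemma is close to Skoruppa's decomposition of spaces of theta functions \cite{Sk}.

\begin{lemma}\label{cyclic}
Let $\mathcal E$ be the smallest space of functions on $\Z/n$ that contains $\delta_0$ and is stable under $\e(Q)$ and $\mathcal F$. Then $\mathcal E$ consists of all functions that are even in each primary coordinate.
\end{lemma}

\begin{proof}
The functions that are even in each coordinate form a stable space, so they contain $\mathcal E$. Let $T_p$ and $\mathcal F_p$ be the operators $\e(Q)$ and $\mathcal F$ of the $p$--component. Each $T_p$ is a power of $\e(Q)$, so $\mathcal E$ is stable under $T_p$ and under $\mathcal FT_p\mathcal F^{-1}=\mathcal F_pT_p\mathcal F_p^{-1}$. In the Weil representation, $(\mathcal F_pT_p)^3$ is proportional to $\mathcal F_p^2$, which is the identity on even functions. Hence $\mathcal F_p$ acts on $\mathcal E$ as a multiple of $T_p(\mathcal F_pT_p\mathcal F_p^{-1})T_p$. It therefore suffices to treat a single component $A=\Z/p^e$.

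Let $\mathcal N$ be the orthogonal complement of $\mathcal E$ in the even functions, and suppose that $\mathcal N\ne0$. It is stable under the unitary operators $T_p$ and $\mathcal F_p$, and its elements vanish at $0$. Let $p^jA$ be the smallest subgroup containing all their supports. Since $\mathcal F_p\mathcal N=\mathcal N$, every element of $\mathcal N$ is invariant under translation by $p^{e-j}A$.

Choose a $T_p$--eigenvector $f\in\mathcal N$ with $f(x)\ne0$ for some generator $x$ of $p^jA$. As $f(0)=0$, we have $x\notin p^{e-j}A$, that is, $2j<e$. If $f(y)\ne0$, then $y\in p^jA$ and $Q(y)=Q(x)$. This forces $y\equiv\pm x\pmod{p^{e-j}}$, and so $f(y)=f(x)$. Thus $(\mathcal F_pf)(0)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $H$ consist of the units that are $\pm1$ modulo each $p^e\|n$. By \eqref{sub} and Lemma \ref{cyclic}, the module generated by $\chi_0$ is $\mathcal S_H$, which has dimension $d(n)$. Together with Lemma \ref{wronskian}, this proves the first assertion. The second follows from Lemma \ref{sum}. For the third, note that $N_{2c}=N_2N_c$ for odd $c$. So under the stated hypothesis we can choose $a,b$ with $2N_aN_b=d(n)$.
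\end{proof}

\begin{remark}\label{sixty}
For $n=12$ the vacuum satisfies a monic equation of order $12$, although $2m+2=14$. For $n=60$ there are $18$ orbits, and one finds $r=36$ and $\Lambda=103$. Since $12\Lambda\ne r(r-1)$, the equation of least order is not monic. The least monic order lies between $37$ and $42$.
\end{remark}

\subsection{The equation in explicit form}
Give $x$ weight $2$. Let $\delta$ be the derivation of $\Q[x,E_4,E_6]$ defined by
$$\delta x=2x^2-\tfrac1{36}E_4,\qquad\delta E_4=-\tfrac13E_6,\qquad\delta E_6=-\tfrac12E_4^2.$$
Set
$$\mathcal DP=\delta P+\frac1{2n}\Bigl(R\,\partial_x^2P+\frac12\,\partial_xR\,\partial_xP\Bigr)+\frac{n+1}2xP,\qquad P_j=\mathcal D^j1.$$
The coefficient of $x^{j+1}$ in $\mathcal Dx^j$ is $(2j+n)(2j+n+1)/2n\neq0$. So the $P_j$ form a basis over $\Q[E_4,E_6]$. The polynomial
$$P_*=R^{1/2}\,\partial_x^{m+1}R^{m+1/2}$$
is homogeneous of weight $4m+4$ and has degree $2m+2$ in $x$.

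\begin{proposition}\label{explicit}
Write $P_*=\sum_{j=0}^{2m+2}a_jP_j$ with $a_j\in\Q[E_4,E_6]$. Up to a constant factor, the equation of Theorem \ref{T2}(1) is $\sum_ja_j\theta^jy=0$.
\end{proposition}

\begin{proof}
The heat equations $D\vartheta=\frac12\vartheta''$ and $D\Theta_k=\frac1{2n}\Theta_k''$ give
\begin{align*}
D\phi_k&=\tfrac1{2n}\phi_k''+Z\phi_k'+\bigl(\tfrac{1-n}2Z'+\tfrac{n+1}{24}E_2\bigr)\phi_k,\\
D\wp&=Z\wp'+2\wp^2+\tfrac16E_2\wp-\tfrac1{36}E_4.
\end{align*}
Let $P$ be homogeneous of weight $w$, evaluated at $x=\wp$. Integration by parts gives
$$D\CT(P\phi_k)=\CT\Bigl(\bigl(DP-ZP'+\tfrac1{2n}P''+\tfrac{n+1}2\wp P\bigr)\phi_k\Bigr).$$
By the formula for $D\wp$ and Ramanujan's identities, $DP-ZP'=\delta P+\frac w{12}E_2P$. Hence $\theta_w\CT(P\phi_k)=\CT((\mathcal DP)\phi_k)$, and so
\begin{equation}\label{iterate}
\theta^j\chi_k=\CT(P_j\phi_k).
\end{equation}
It remains to show that $P_*\phi_k\,du$ is exact. The odd part of $\phi_k$ is $\wp'$ times a polynomial in $\wp$, so it contributes an exact form. The even part is a polynomial in $\wp$ of degree at most $m$. For $j\le m$, the form $P_*\wp^jdu=x^j\,\partial_x^{m+1}(R^{m+1/2})\,dx$ is exact, by $m+1$ integrations by parts.
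\end{proof}

\subsection{Explicit example: case $n=3$}
Here $P_1=2x$, $P_2=10x^2-\frac5{72}E_4$, and
\begin{align*}
P_4&=1400x^4-\tfrac{415}{18}E_4x^2+\tfrac{95}{108}E_6x+\tfrac{25}{1296}E_4^2,\\
P_*&=252x^4-\tfrac92E_4x^2+\tfrac16E_6x+\tfrac1{192}E_4^2.
\end{align*}
The equation is
$$\theta^4y-\frac7{36}E_4\theta^2y+\frac5{216}E_6\theta y-\frac5{1296}E_4^2y=0,$$
with indicial roots $\frac16,\frac16,\frac56,-\frac16$. Applying $\theta_8$ gives exactly the fifth order equation of \cite{AM}.

\subsection{Characters for $n$ odd}
\begin{proof}[Proof of Theorem \ref{T2}(2)]
Define $\tilde\phi_k$ like $\phi_k$, but without the signs $(-1)^s$ in $\Theta_k$. Then $\ch[\U_k]=\CT\tilde\phi_k$, and the proof of \eqref{iterate} applies unchanged. Since $\tilde\phi_k(u+2\pi\ii\tau)=-\tilde\phi_k(u)$, the residue theorem gives
$$\CT(P\tilde\phi_k)=-\tfrac12\Res_{u=0}P\tilde\phi_k.$$
Only the odd part of $\tilde\phi_k$ contributes. It equals $\sqrt{\wp-e_1}$ times a polynomial in $\wp$ of degree at most $m$, where $e_1=\wp(\pi\ii)$ is modular of weight $2$ on $\Gamma_0(2)$.

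Put $R_1=R/(x-e_1)$ and $\tilde P=R_1^{1/2}\partial_x^{m+1}R_1^{m+1/2}$. This is a polynomial of degree $m+1$ over $\Q[e_1,E_4]$, with constant leading coefficient. For $j\le m$ the form
$$\tilde P\,\wp^j\sqrt{\wp-e_1}\,du=x^j\,\partial_x^{m+1}(R_1^{m+1/2})\,dx$$
is exact, so it has no residue. Expanding $\tilde P$ in the $P_j$ gives a monic MLDE of order $m+1$ on $\Gamma_0(2)$. The $m+1$ characters are independent, because their leading exponents $\lambda_k^+$ are distinct.
\end{proof}

\section{MLDE for the character of $\mathfrak{psl}(n|n)_1$}

Let $\ell_1,\dots,\ell_N$ be the columns of a unimodular matrix $\Delta$, viewed as linear forms on $\C^M$. The algebra $V(\Delta)$ is the BRST reduction of $N$ pairs of $\beta\gamma$ fields and $N$ pairs of free fermions by the torus with weights $\ell_j$. The cohomology is concentrated in degree zero, and the Euler--Poincar\'e principle gives \cite[Section 7]{AFM}
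\begin{equation}\label{hyper}
\ch[V(\Delta)]=\eta^{2M}\CT\prod_{j=1}^Nh(\ell_j(u)),
\end{equation}
where
$$h(u)=\prod_{j\ge1}\frac{(1+\zeta q^{j-1/2})(1+\zeta^{-1}q^{j-1/2})}{(1-\zeta q^{j-1/2})(1-\zeta^{-1}q^{j-1/2})}.$$
The constant term is now taken on the unit torus. For $\Delta=(1,\dots,1)$ with $N=n\ge2$, we have $V(\Delta)\cong\mathfrak{psl}(n|n)_1$ \cite{BF,FS}.

We use classical facts on Jacobian elliptic functions \cite{WW}. With $k'=\vartheta_4^2/\vartheta_3^2$ and $K=\frac\pi2\vartheta_3^2$, we have $h(2\pi\ii z)=(k')^{-1/2}\operatorname{dn}(2Kz)$.

\begin{proof}[Proof of Theorem \ref{T4}]
It suffices to take $\tau$ imaginary. Put $g_n=\CT h^n$, $k'=e^{-\xi}$ and $p_n=\mathsf P_{(n-1)/2}(\cosh\xi)$. Substitute the amplitude $\varphi$, for which $\operatorname{dn}^2=\cos^2\varphi+k'^2\sin^2\varphi$. Laplace's integral for the Legendre function then gives
$$g_n=\frac1{K\sqrt{k'}}\int_0^{\pi/2}(\cosh\xi+\sinh\xi\cos2\varphi)^{\frac{n-1}2}d\varphi=\frac{p_n}{\vartheta_3\vartheta_4}.$$
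This proves the formula for $y=\eta^2g_n$. Taking $n=0$, it also shows that $p_0=\vartheta_3\vartheta_4$.

Legendre's equation reads $\partial_\xi(\sinh\xi\,\partial_\xi p_n)=\frac{n^2-1}4\sinh\xi\,p_n$. For the quotient $g_n=p_n/p_0$ it becomes
$$\partial_\xi(\omega\,\partial_\xi g_n)=\tfrac{n^2}4\,\omega g_n,\qquad\omega=p_0^2\sinh\xi=\tfrac12\vartheta_2^4.$$
Since $D\xi=2D\log(\vartheta_3/\vartheta_4)=\frac14\vartheta_2^4=\frac12\omega$, we obtain
$$D^2g_n=\frac{n^2}{64}\vartheta_2^8\,g_n.$$
Finally, we have $\bigl(D^2-\frac16E_2D+\frac1{144}E_4\bigr)(\eta^2g_n)=\eta^2D^2g_n$, and
$$E_4-E_{4,2}=480\sum_{j\ge1}\frac{j^3q^j}{1-q^{2j}}=\frac{15}8\vartheta_2^8.$$
These three identities give the stated equation.
\end{proof}

\section{Quasi-modularity of $\ch[V(\Delta)]$}

We compute \eqref{hyper} by solving difference equations and taking residues. For poles along diagonals this method is due to Goujard and M\"oller \cite{GM1,GM2} and to Oberdieck and Pixton \cite[Appendix A]{OP}. It was applied to Schur indices in \cite{PP,LP}. We carry it out for an arbitrary unimodular arrangement, keeping track of level, weight and depth.

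Put $f=\vartheta_3\vartheta_4h$ and $F(u)=\prod_jf(\ell_j(u))$. Since $\vartheta_3\vartheta_4=\eta(\tau)^4/\eta(2\tau)^2$, Theorem \ref{T5} asserts that $\CT F=\sum_wG_w$. A zero column only contributes the factor $f(0)=\vartheta_3^2$, so we assume that all $\ell_j\ne0$. The function $f$ has period $2\pi\ii$ and changes sign under $u\mapsto u+2\pi\ii\tau$. Its poles are simple and lie at $\pi\ii\tau$ modulo the lattice.

\subsection{Laurent coefficients}
\begin{lemma}\label{laurent}
Let $b\in\Z$. The coefficients of $s^e$ in $f(\pi\ii\tau b+s)$ and in $Z(\pi\ii\tau b+s)+\frac b2$ lie in $\mathcal Q$ and have weight $e+1$. The former have depth $0$, and the latter have depth at most $1$.
\end{lemma}

\begin{proof}
Put $\sigma=\vartheta_3^4+\vartheta_4^4$. The differential equation of $\operatorname{dn}$ gives
$$(f')^2=\tfrac14(f^2-\vartheta_3^4)(f^2-\vartheta_4^4),\qquad f''=\tfrac12f^3-\tfrac14\sigma f.$$
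For $b$ even, use the second equation with $f(0)=\vartheta_3^2$ and $f'(0)=0$. For $b$ odd, the first equation shows that the residue is $\pm2$. The coefficient of $s^e$, $e\ge0$, first enters this equation at order $s^{e-3}$, with the nonzero factor $\pm(4e+8)$. So it is determined recursively and has the stated form.

The function $Z(\pi\ii\tau b+s)+\frac b2$ is odd in $s$, with derivative $\frac1{12}E_2-\wp(\pi\ii\tau b+s)$. Comparing expansions at $0$ gives $\wp(u)=\frac14f(u+\pi\ii\tau)^2-\frac1{12}\sigma$. The claim for $Z$ follows.
\end{proof}

\subsection{A residue formula}
A \emph{flag of length $r$} consists of a point $t\in\pi\ii\tau\Z^M$ and a decomposition
$$\Z^M=\Z w_1\oplus\dots\oplus\Z w_r\oplus X,$$
where $X$ is the common kernel of $r$ independent forms $\ell_j$. By unimodularity, each $\ell_j$ either vanishes on $X$ or maps $X$ onto $\Z$. For the forms of the second kind, we call the hyperplanes $\ell_j(\alpha)\in\frac12\Z$ in $X\otimes\mathbb R$ the \emph{walls}.

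Put $Z_j=Z(\ell_j(u))$. For $P\in\Q[Z_1,\dots,Z_N]$ and generic $v\in X\otimes\C$, define
$$\mathcal R(FP)(v)=\Res_{s_r=0}\cdots\Res_{s_1=0}(FP)(t+v+s_1w_1+\dots+s_rw_r).$$
This is a $2\pi\ii X$--periodic meromorphic function of $v$. Its poles lie on the hyperplanes $\ell_j(v)\in2\pi\ii\Z+\pi\ii\tau\Z$ with $\ell_j|_X\neq0$. Indeed, away from these hyperplanes the only denominators of $FP$ near $s=0$ are linear forms in $s$ alone.

For $\alpha\in X\otimes\mathbb R$ off the walls, let $\CT_\alpha$ denote the average over $v=2\pi\ii(\tau\alpha+\beta)$, $\beta\in(X\otimes\mathbb R)/X$. By Cauchy's theorem it depends only on the chamber of $\alpha$.

\begin{proposition}\label{residue}
For each $0\le r\le M$, the constant term $\CT F$ is a finite sum of terms $\CT_\alpha\mathcal R(FP)$, with flags of length $r$ and $\deg P\le r$. The data $\alpha$, $P$, $w_i$ and $t/\pi\ii\tau$ do not depend on $\tau$.
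\end{proposition}

\begin{proof}
For $r=0$, take $t=0$, $P=1$ and $\alpha$ small and generic. Now consider a term of length $r<M$, and choose $0\ne\gamma\in X$. The shift $u\mapsto u+2\pi\ii\tau\gamma$ multiplies $F$ by a sign $\varepsilon$ and sends $Z_j$ to $Z_j-\ell_j(\gamma)$. Some $\ell_j(\gamma)$ is nonzero. Hence there is a rational polynomial $\tilde P$ of degree at most $r+1$ with
$$\varepsilon\tilde P\bigl(Z_1-\ell_1(\gamma),\dots,Z_N-\ell_N(\gamma)\bigr)-\tilde P(Z_1,\dots,Z_N)=P(Z_1,\dots,Z_N).$$
For $\varepsilon=-1$ the operator on the left is invertible and preserves degrees. For $\varepsilon=1$ it becomes the usual difference operator after a linear change of variables.

The shift commutes with $\mathcal R$. So, with $G=\mathcal R(F\tilde P)$,
$$\CT_\alpha\mathcal R(FP)=\CT_{\alpha+\gamma}G-\CT_\alpha G.$$
Join $\alpha$ to $\alpha+\gamma$ by a path that crosses finitely many walls, one at a time. At a crossing of the wall $\ell_j=a$, choose $w_{r+1}\in X$ with $\ell_j(w_{r+1})=1$. Write the crossing point as $aw_{r+1}+\alpha'$, where $\alpha'\in X'\otimes\mathbb R$ and $X'=X\cap\ker\ell_j$. The point $\alpha'$ lies on no wall of $X'$.

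In the variable along $w_{r+1}$, the contour crosses at most one pole modulo $2\pi\ii$. By the residue theorem, the constant term jumps by
$$\pm\CT_{\alpha'}\Res_{s=0}G(2\pi\ii\tau aw_{r+1}+v'+sw_{r+1}),\qquad v'\in X'\otimes\C.$$
Since $2a\in\Z$, this is a term of length $r+1$. Summing over the crossings completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}
Take $r=M$ in Proposition \ref{residue}. Each term is then an iterated residue at a point $t=\pi\ii\tau b$ with $b\in\Z^M$. Rewrite $P$ as a rational polynomial in the functions $Z_j+\frac12\ell_j(b)$, and consider one of its monomials, of degree $w\le M$.

Expand the $N$ factors of $F$ and the $w$ factors of the monomial as Laurent series in the forms $\ell_j(\sum_is_iw_i)$. The iterated residue of a product of integer powers of these forms is rational. It vanishes unless the exponents add up to $-M$. By Lemma \ref{laurent}, the monomial therefore contributes an element of $\mathcal Q$ of weight $N+w-M$ and depth at most $w$. This gives the $G_w$.

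Finally, $\vartheta_3^2$ and $\vartheta_4^4$ are modular on $\Gamma(2)$, the first with a quadratic character. The eta quotient in the theorem is modular of weight $M-N$ on $\Gamma_0(2)$, with a character. \qed

\begin{remark}
The bounds in Theorem \ref{T5} are sharp. For $\Delta=(1,1)$ we have $\CT F=\frac13(E_2+\vartheta_3^4+\vartheta_4^4)$. For $\Delta=(1,1,1)$ we have $\CT F=\frac12(\vartheta_3^4+\vartheta_4^4)$. The direct sum of $w$ copies of the first matrix and $M-w$ copies of the second therefore gives a character of weight $w$ and depth exactly $w$.
\end{remark}

\end{document}
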